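\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\law}{\operatorname{law}}

\title{Interchange in Definable Groups:\\ Idempotent and Haar Measures in NIP Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The idempotent probability measures on a locally compact group are the Haar
measures of its compact subgroups. Chernikov, Gannon and Krupi\'nski asked for
the corresponding theorem about generically stable Keisler measures on a
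definable group. It is known for stable groups and for abelian groups, but was
left open for NIP groups, even when the measure is a type.

Here we prove it for every type-definable group in an NIP theory. As in the
treatment of centrality in premonoidal bicategories, we record the reordering of
two computations by an explicit witness. Two interleaved random walks turn out
to be independent, whatever the interleaving, so the interleaving is remembered
only by a single group element. Counting these witnesses gives a correspondence
theorem between idempotent generically stable measures and type-definable
subgroups with a generically stable invariant measure.
\end{abstract}

\section{Introduction}

A probability measure on a group is \emph{idempotent} if the product of two
independent samples is distributed like one sample. The Haar measure of a
compact subgroup has this property, and on a locally compact group there are no
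other examples (\cite{KI,Wendel,Pym}). A single equation therefore produces both
a subgroup and a translation symmetry.

On a group definable in a first-order structure, the natural measures are
\emph{Keisler measures}. These are only finitely additive, and sampling from them
behaves like an effectful computation: the result can depend on which of two
samples is drawn first. In an NIP theory, the measures for which the order never
matters are the \emph{generically stable} ones \cite{HPS}.

In this paper we show that, in an NIP theory, every idempotent generically stable
measure is the unique invariant measure on a type-definable subgroup. This covers
all groups definable in o-minimal structures, in $p$-adic fields, and in
algebraically closed valued fields, with no algebraic hypothesis on the group.

\subsection{Idempotent measures on definable groups}

The convolution of Keisler measures was studied systematically by Chernikov and
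Gannon (\cite{CG1,CG2}), who proved that the idempotent measures on a stable
group are the invariant measures on its type-definable subgroups. Beyond
stability some hypothesis on the measure is needed
(Section~\ref{sec:examples}).

Chernikov, Gannon and Krupi\'nski \cite{CGK} asked whether generic stability is
enough. They isolated the missing step, called \emph{generic transitivity}: if
$a$ and $b$ are independent samples, then $ab$ and $b$ should again be
independent. They established it for measures on abelian groups, in any theory.
For types, that is, $\{0,1\}$-valued measures, they established it in further
cases, including rosy theories and inp-minimal groups. To our knowledge these are
the strongest earlier results, and they do not settle the NIP case for either
measures or types.

\subsection{Keisler measures}

Throughout, $T$ is a complete NIP theory, $\U$ is a sufficiently saturated and
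homogeneous model, and $M \prec \U$ is small. NIP means that for each formula
$\varphi(x,y)$ the family of sets $\varphi(\U,b)$ has finite VC-dimension.
Definable sets may use parameters from $\U$. We write $[\varphi]\in\{0,1\}$ for a
truth value. Background can be found in \cite[Chapters 6--8]{Simon}.

A \emph{measure} is a finitely additive probability measure on the definable sets
in some finite tuple of variables. If $f$ is a definable map, we call the image
measure $f_*\mu$ the \emph{law} of $f$. A measure \emph{concentrates} on a
type-definable set $Y$ if every definable superset of $Y$ has measure one.

\paragraph{Predicates.}
A \emph{predicate} (over $M$) is a uniform limit of ($M$-)definable functions
taking finitely many real values. Predicates can be integrated against any
measure, and the supremum of a predicate over some of its variables is a
predicate. We use two elementary properties.
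\begin{enumerate}
\item[(P1)] If $\mu$ concentrates on $Y$ and a predicate $P$ is at least $r$ on
$Y$, then $\int P\,d\mu\ge r$.
\item[(P2)] If $\mu$ concentrates on $Y$, and $(P_i)$ is a small family of
non-negative predicates with integral zero, then $\mu$ concentrates on the
type-definable set $Y_0=\{y\in Y\mid P_i(y)=0\text{ for all }i\}$. In particular
$Y_0$ is non-empty.
\end{enumerate}
For (P1), an $\varepsilon$-approximation to $P$ is at least $r-\varepsilon$ on a
definable superset of $Y$. For (P2), let $X\supseteq Y_0$ be definable. By
saturation there is a definable $Y'\supseteq Y$ such that some finite sum of the
$P_i$ is bounded away from zero on $Y'\setminus X$. Hence
$\mu(Y'\setminus X)=0$.

\paragraph{Products.}
A measure $\mu$ is \emph{definable over $M$} if $b\mapsto\mu(\varphi(x,b))$ is a
predicate over $M$ for each formula $\varphi(x,y)$ over $M$. Its \emph{Morley
product} with a measure $\nu$ is then
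\[
(\mu\otimes\nu)(\varphi(x,y))=\int\mu(\varphi(x,b))\,d\nu(b).
\]
On definable measures this operation is associative (see e.g.~\cite{CGH1}), and
we write $\mu^{(n)}$ for the $n$-th power. Directly from the definition, it is
\emph{natural} with respect to definable maps:
\begin{equation}\label{eq:nat}
(f\times g)_*(\mu\otimes\nu)=f_*\mu\otimes g_*\nu .
\end{equation}

\paragraph{Groups.}
We fix a group $G$ which is type-definable over $M$. Its operations are
restrictions of $M$-definable maps, which we take to be total. A measure
\emph{on $G$} is one that concentrates on $G$. An equation between definable maps
which holds on $G^n$ holds on a definable superset of $G^n$, so we may use the
group axioms freely when computing laws. The \emph{convolution} $\mu*\nu$ is the
law of $xy$ under $\mu\otimes\nu$, and $\mu$ is \emph{idempotent} if
$\mu*\mu=\mu$.

\subsection{Centrality and generic stability}

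The Morley product need not be commutative. For instance, if we sample twice from
the type at $+\infty$ in a dense linear order, the later sample is the larger.
This is the failure of interchange described by premonoidal categories \cite{PR}:
definable maps play the role of values, and measures that of computations.
Related uses of this viewpoint in probability appear in \cite{JMZ,Rado}. In our
setting the central computations are the following.

\begin{definition}[\cite{HPS}]
A measure is \emph{generically stable over $M$} if it is definable over $M$ and
every definable set of positive measure contains a tuple from $M$. It is
\emph{generically stable} if this holds for some small model.
\end{definition}

For a definable measure $\nu$ and a formula $\varphi(x,y)$, the \emph{sampling
error} is the predicate
\[
\err^\nu_{\varphi,n}(a_1,\dots,a_n)=
\sup_b\Big|\frac1n\sum_{i=1}^n[\varphi(a_i,b)]-\nu(\varphi(x,b))\Big| .
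\]

\begin{fact}[{\cite[\S3]{HPS}, \cite[Chapter 7]{Simon}}]\label{fact}
In an NIP theory:
\begin{enumerate}
\item Generically stable measures are closed under Morley products and under
images by definable maps.
\item A generically stable measure $\nu$ commutes with every definable measure
$\rho$, that is, $\nu_x\otimes\rho_y=\rho_y\otimes\nu_x$.
\item If $\nu$ is generically stable, then
$\int\err^\nu_{\varphi,n}\,d\nu^{(n)}\to0$ as $n\to\infty$, for every formula
$\varphi(x,y)$.
\end{enumerate}
\end{fact}

In particular $\nu^{(n)}$ is invariant under permutations of its factors.
Property (3) is usually called \emph{frequency interpretation}, or fim.

\paragraph{Witnesses for interchange.}
Our strategy has a parallel in the work of Paquet and Saville on premonoidal
bicategories \cite{PS}. There a reordering of computations has to be exhibited by
a 2-cell. This 2-cell is data, and different choices need not agree.

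We consider two random walks whose steps are interleaved in time.
Centrality will show that their joint law does not depend on the interleaving.
This equation alone does not yet give generic transitivity. But each interleaving
also supplies a 2-cell between the walks, and our theorem comes from comparing
these 2-cells. Our
2-cells are ordinary natural transformations.

\subsection{Contributions and outline}

Our main result is the classification of idempotent generically stable measures
in NIP theories (Theorem~\ref{thm:main}). There are two new steps. In
Section~\ref{sec:walks} we prove that interleaved walks are independent
(Theorem~\ref{thm:interleaving}). In Section~\ref{sec:witnesses} we count the
witnesses for interleavings and deduce generic transitivity
(Corollary~\ref{cor:transitive}). Section~\ref{sec:actions} states the
correspondence with subgroups and extends it to cosets.

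The passage from generic transitivity to subgroups is due to \cite{CGK}. We give
a direct proof in Appendix~\ref{app}, so that the paper relies only on the
background above and on the Sauer--Shelah lemma.

\section{Interleaved walks}\label{sec:walks}

We begin with a way of recognizing Morley products: a variable which is related
in the same way to each of many independent samples must be independent of them.
This is a form of the self-averaging property studied in \cite{CGH2}.

\begin{lemma}\label{lem:decouple}
Let $\nu(x)$ be generically stable, and let $\lambda(x,y)$ be a measure with
$y$-marginal $\rho$. Suppose that for every $n$ there is a measure
$\omega_n(x_1,\dots,x_n,y)$ under which $(x_1,\dots,x_n)$ has law $\nu^{(n)}$ and
each pair $(x_i,y)$ has law $\lambda$. Then $\lambda=\nu\otimes\rho$.
\end{lemma}

\begin{proof}
For every formula $\varphi(x,y)$,
\[
|\lambda(\varphi)-(\nu\otimes\rho)(\varphi)|
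=\Big|\int\Big(\frac1n\sum_{i=1}^n[\varphi(x_i,y)]-\nu(\varphi(x,y))\Big)d\omega_n\Big|
\le\int\err^\nu_{\varphi,n}\,d\nu^{(n)} .
\]
The right-hand side tends to zero by Fact~\ref{fact}(3).
\end{proof}

Until the end of Section~\ref{sec:witnesses}, $\mu$ denotes an idempotent
generically stable measure on $G$.

\begin{definition}
Let $S=\{s_0<\dots<s_k\}\subseteq\Q$. The \emph{walk on $S$} is a tuple of
variables $(e_1,\dots,e_k)$ with law $\mu^{(k)}$. Its \emph{increments} are
\[
g_{s_i,s_j}=e_{i+1}\cdots e_j\qquad(i\le j).
\]
The \emph{restriction} of the walk to a non-empty subset
$A=\{a_0<\dots<a_l\}$ of $S$ is the tuple
\[
\xi_A=(g_{a_0,a_1},\dots,g_{a_{l-1},a_l}).
\]
\end{definition}

\begin{lemma}\label{lem:restrict}
The restriction $\xi_A$ has law $\mu^{(|A|-1)}$.
\end{lemma}

\begin{proof}
Remove the points of $S\setminus A$ one at a time. Removing an endpoint discards
a coordinate. Removing an interior point multiplies two adjacent coordinates. By
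\eqref{eq:nat} and idempotence, both operations send $\mu^{(k)}$ to
$\mu^{(k-1)}$.
\end{proof}

Every increment between points of $A$ is a product of consecutive coordinates of
$\xi_A$. So the joint law of finitely many increments does not depend on the
ambient set $S$, and is determined by the relative order of the times involved.
We leave $S$ implicit from now on.

An \emph{interleaving} is a pair $(A,B)$ of disjoint non-empty finite subsets of
$\Q$. The tuples $\xi_A$ and $\xi_B$ are generally built from many of the same
samples. Nevertheless, they are independent.

\begin{theorem}\label{thm:interleaving}
For every interleaving $(A,B)$,
\[
\law(\xi_A,\xi_B)=\mu^{(|A|-1)}\otimes\mu^{(|B|-1)} .
\]
\end{theorem}

\begin{proof}
Call two points of $A$ equivalent if no point of $B$ lies between them, and call
the equivalence classes the \emph{runs} of $A$ relative to $B$. We argue by
induction on the number $m$ of runs, for all interleavings at once. The case
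$|A|=1$ is Lemma~\ref{lem:restrict}, so assume $|A|\ge2$. Put
$\nu=\mu^{(|A|-1)}$, which is generically stable by Fact~\ref{fact}(1).

Let the runs be $R_1<\dots<R_m$. Choose open intervals $J_1<\dots<J_m$ of $\Q$,
disjoint from $B$, with $R_r\subseteq J_r$. Given $n$, choose sets
$R_r^1,\dots,R_r^n\subseteq J_r$, each of size $|R_r|$, such that
\[
R_r^1<R_r^2<\dots<R_r^n\quad(r\text{ odd}),\qquad\qquad
R_r^n<\dots<R_r^2<R_r^1\quad(r\text{ even}).
\]
For example, when $m=4$ and $n=3$ the arrangement is
\[
\underbrace{R_1^1\;R_1^2\;R_1^3}_{J_1}\quad
\underbrace{R_2^3\;R_2^2\;R_2^1}_{J_2}\quad
\underbrace{R_3^1\;R_3^2\;R_3^3}_{J_3}\quad
\underbrace{R_4^3\;R_4^2\;R_4^1}_{J_4}.
\]
Set $A^j=R_1^j\cup\dots\cup R_m^j$. The interleavings $(A^j,B)$ and $(A,B)$ have
the same order pattern, so
\begin{equation}\label{eq:same}
\law(\xi_{A^j},\xi_B)=\law(\xi_A,\xi_B)\qquad(1\le j\le n).
\end{equation}
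We claim that
\begin{equation}\label{eq:iid}
\law(\xi_{A^1},\dots,\xi_{A^n})=\nu^{(n)} .
\end{equation}

If $m=1$, then $A^1<\dots<A^n$. The tuples $\xi_{A^j}$ are then disjoint blocks
of coordinates of $\xi_{A^1\cup\dots\cup A^n}$, and \eqref{eq:iid} follows from
Lemma~\ref{lem:restrict}.

Suppose $m\ge2$. Fix $j\ge2$ and put $C=A^1\cup\dots\cup A^{j-1}$. No point of
$C$ lies between two points of one set $R_r^j$. Moreover, for odd $r<m$, the
points of $C$ in $J_r$ lie below $R_r^j$ and those in $J_{r+1}$ lie above
$R_{r+1}^j$. Hence $R_r^j\cup R_{r+1}^j$ lies in a single run of $A^j$ relative
to $C$. There are therefore at most $\lceil m/2\rceil<m$ such runs, and the
induction hypothesis gives
\[
\law(\xi_{A^j},\xi_C)=\nu\otimes\law(\xi_C).
\]
The tuple $(\xi_{A^1},\dots,\xi_{A^{j-1}})$ is a definable function of $\xi_C$.
By \eqref{eq:nat},
\[
\law(\xi_{A^j},\xi_{A^1},\dots,\xi_{A^{j-1}})
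=\nu\otimes\law(\xi_{A^1},\dots,\xi_{A^{j-1}}).
\]
Taking $j=2,\dots,n$ in turn, and reordering factors by Fact~\ref{fact}(2), we
obtain \eqref{eq:iid}.

Finally, let $\omega_n$ be the law of $(\xi_{A^1},\dots,\xi_{A^n},\xi_B)$. By
\eqref{eq:same} and \eqref{eq:iid}, Lemma~\ref{lem:decouple} applies and gives
$\law(\xi_A,\xi_B)=\nu\otimes\law(\xi_B)$. Lemma~\ref{lem:restrict} identifies
the second factor.
\end{proof}

\subsection{Examples of interleavings}\label{sec:examples}

\paragraph{Abelian groups.}
For $A=\{1,2\}$ and $B=\{0,3\}$, the theorem says that $e_2$ is independent of
$e_1e_2e_3$. If $G$ is abelian, this product equals $(e_1e_3)e_2$, and generic
transitivity follows. This instance is essentially the weight argument of
\cite{CGK}. In a non-abelian group the factor $e_2$ cannot be moved to the end,
and we will need interleavings with arbitrarily many runs.

\paragraph{Infinitesimals.}
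In the additive group of a real closed field, let $p$ be the type of a positive
element smaller than every positive element of $\U$. It is definable and
idempotent, but not generically stable. For the sets $A$ and $B$ above we have
$\xi_A<\xi_B$, and exchanging the two sets reverses the inequality. So here the
joint law does depend on the interleaving. The classification fails too, since no
non-zero translation fixes $p$.

\section{Interchange witnesses}\label{sec:witnesses}

We now consider walks which advance side by side. Let $x=(x_1,\dots,x_{n-1})$ and
$c=(c_1,\dots,c_n)$ be tuples from $G$, with partial products
\[
X_i=x_1\cdots x_{i-1},\qquad C_i=c_1\cdots c_i\qquad(1\le i\le n),
\]
where $X_1=1$. Regard $G$ as a category with one object, composing from left to
right. Then $(x_1,\dots,x_{n-1})$ and $(c_2,\dots,c_n)$ are two functors from the
ordered set $\{1,\dots,n\}$ to $G$. The extra step $c_1$ locates the second walk
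relative to a base point.

\begin{definition}
A \emph{witness} for $(x,c)$ is a natural transformation between these functors:
a tuple $(w_1,\dots,w_n)$ in $G$ such that $x_iw_{i+1}=w_ic_{i+1}$ for $i<n$.
\end{definition}

Naturality makes a witness small. However large $n$ is, the witness is determined
by the single element $u=c_1w_1^{-1}$, through the formula
\[
w_i=(uX_i)^{-1}C_i .
\]
We identify it with $u$. It places the two walks in a common frame, where their
$i$-th positions are $uX_i$ and $C_i$.

At each stage, either walk may be the first to reach its $i$-th position. The two
possibilities give two laws for the pair of positions, namely
\[
\alpha=\law(a,ab),\qquad\beta=\law(ab,a),\qquad
\text{where }\law(a,b)=\mu\otimes\mu .
\]
The next result says that every sequence of choices has a witness, over one and
the same law for $(x,c)$.

\begin{proposition}\label{prop:witness}
For every $\sigma\in\{1,-1\}^n$ there is a measure $\omega_\sigma(x,c,u)$ under
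which:
\begin{enumerate}
\item $(x,c)$ has law $\mu^{(2n-1)}$;
\item $(uX_i,C_i)$ has law $\alpha$ if $\sigma_i=1$, and law $\beta$ if
$\sigma_i=-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $t_i=3i-\sigma_i$, so that $0<t_1<\dots<t_n$. Let
$A=\{t_1,\dots,t_n\}$ and $B=\{0,3,\dots,3n\}$, and let $\omega_\sigma$ be the
law of $(\xi_A,\xi_B,g_{0,t_1})$. The first claim is
Theorem~\ref{thm:interleaving}. For the second, we have $uX_i=g_{0,t_i}$ and
$C_i=g_{0,3i}$. Apply Lemma~\ref{lem:restrict} to $\{0,t_i,3i\}$, noting that
$t_i<3i$ exactly when $\sigma_i=1$.
\end{proof}

There are $2^n$ choices of $\sigma$, whereas an NIP formula can distinguish only
polynomially many witnesses. To compare the two on average we use a standard
estimate from the theory of empirical processes.

\begin{lemma}\label{lem:signs}
Let $V\subseteq\{0,1\}^n$ be non-empty, and let $\mathbb E_\sigma$ denote the
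average over $\sigma\in\{1,-1\}^n$. Then
\[
\mathbb E_\sigma\max_{v\in V}\sum_{i=1}^n\sigma_iv_i
\le\sqrt n\,\big(\log|V|+\tfrac12\big).
\]
\end{lemma}

\begin{proof}
Write $E$ for the left-hand side. For $t>0$, Jensen's inequality gives
\[
e^{tE}\le\sum_{v\in V}\mathbb E_\sigma\, e^{t\sum_i\sigma_iv_i}
=\sum_{v\in V}\prod_{i=1}^n\cosh(tv_i)\le|V|\,e^{nt^2/2}.
\]
Take logarithms and set $t=1/\sqrt n$.
\end{proof}

\begin{theorem}\label{thm:swap}
The measures $\alpha$ and $\beta$ are equal.
\end{theorem}

\begin{proof}
Fix a formula $\varphi(y,z)$, possibly with parameters. By NIP, the sets
$\{(v,z)\mid\varphi(uv,z)\}$, as $u$ ranges over the sort containing $G$, form a
family of finite VC-dimension $d$. For $\sigma\in\{1,-1\}^n$ define
\[
F_\sigma(x,c)=\max_u\sum_{i=1}^n\sigma_i\,[\varphi(uX_i,C_i)] .
\]
This is a definable function with values in $\{-n,\dots,n\}$.

We first bound it from below. The maximum is at least the value at the witness
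supplied by $\omega_\sigma$, so Proposition~\ref{prop:witness} gives
\[
\int F_\sigma\,d\mu^{(2n-1)}=\int F_\sigma\,d\omega_\sigma
\ge\sum_{i:\,\sigma_i=1}\alpha(\varphi)-\sum_{i:\,\sigma_i=-1}\beta(\varphi).
\]
The average of the right-hand side over $\sigma$ is
$\frac n2(\alpha(\varphi)-\beta(\varphi))$.

For an upper bound, fix $(x,c)$. By the Sauer--Shelah lemma
\cite[Chapter 6]{Simon}, the vector $([\varphi(uX_i,C_i)])_{i\le n}$ takes at
most $(n+1)^d$ values as $u$ varies. By Lemma~\ref{lem:signs},
\[
\mathbb E_\sigma F_\sigma(x,c)\le\sqrt n\,\big(d\log(n+1)+\tfrac12\big).
\]
The measure $\mu^{(2n-1)}$ does not depend on $\sigma$, so we may exchange the
integral with the finite average. This yields
\[
\frac n2\big(\alpha(\varphi)-\beta(\varphi)\big)
\le\sqrt n\,\big(d\log(n+1)+\tfrac12\big).
\]
Letting $n\to\infty$ gives $\alpha(\varphi)\le\beta(\varphi)$. The same argument
applies to $\neg\varphi$.
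\end{proof}

Write $\mu^{-1}$ for the image of $\mu$ under inversion.

\begin{corollary}\label{cor:transitive}
We have $\mu^{-1}=\mu$. Moreover, if $(a,b)$ has law $\mu\otimes\mu$, then so
does $(ab,b)$.
\end{corollary}

\begin{proof}
The map $(y,z)\mapsto(y,y^{-1}z)$ sends $(a,ab)$ to $(a,b)$, and $(ab,a)$ to
$(ab,b^{-1})$. By Theorem~\ref{thm:swap},
$\law(ab,b^{-1})=\mu\otimes\mu$. Taking second marginals gives $\mu^{-1}=\mu$.
Inverting the second coordinate and using \eqref{eq:nat}, we get
$\law(ab,b)=\mu\otimes\mu^{-1}=\mu\otimes\mu$.
\end{proof}

\section{Idempotent measures and actions}\label{sec:actions}

Classically, an idempotent measure can be described by the subgroup which fixes
it. In this section we give the same description for Keisler measures.

The group $G$ acts on its measures on both sides: $g\mu$ and $\mu g$ are the
images of $\mu$ under $x\mapsto gx$ and $x\mapsto xg$. We write
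$\Stab(\mu)=\{g\in G\mid\mu g=\mu\}$. By a type-definable subgroup we mean one
defined over some small set of parameters.

\begin{definition}
A \emph{Haar measure} on a type-definable subgroup $H\le G$ is a generically
stable measure $\mu$ which concentrates on $H$ and satisfies $h\mu=\mu$ for all
$h\in H$.
\end{definition}

Groups carrying such a measure are the \emph{fim groups} of \cite{CGK}. For
definable groups in NIP theories, they are those with finitely satisfiable
generics \cite{HPS}. We can now state the correspondence, whose proof is
completed in Appendix~\ref{app}.

\begin{theorem}\label{thm:main}
Let $T$ be NIP, let $G$ be a group type-definable over $M$, and let $\mu$ be a
measure on $G$ which is generically stable over $M$. The following are
equivalent:
\begin{enumerate}
\item $\mu$ is idempotent;
\item $\mu$ is generically transitive: the map $(a,b)\mapsto(ab,b)$ preserves
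$\mu\otimes\mu$;
\item $\mu$ is a Haar measure on some type-definable subgroup $H\le G$.
\end{enumerate}
In this case $H=\Stab(\mu)$, the group $H$ is type-definable over $M$, and $\mu$
is both the only left-invariant and the only right-invariant Keisler measure on
$H$.

Consequently, $\mu\mapsto\Stab(\mu)$ is a bijection from the idempotent
generically stable measures on $G$ to the type-definable subgroups which admit a
Haar measure.
\end{theorem}

In particular, an idempotent generically stable type concentrates on its own
stabilizer, and is the unique translation-invariant type of that group. The
theorem also gives an equational description of the Haar measures of cosets.

\begin{corollary}\label{cor:coset}
Let $\mu$ be a generically stable measure on $G$. There is a generically stable
measure $\nu$ on $G$ with $\mu*\nu*\mu=\mu$ if and only if $\mu=\eta g$, for some
$g\in G$ and some Haar measure $\eta$ on a type-definable subgroup.
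\end{corollary}

\begin{proof}
If $\mu=\eta g$, take $\nu=g^{-1}\eta$. Conversely, given $\nu$, put
$\eta=\mu*\nu$. This measure is generically stable and idempotent, so it is the
Haar measure of a subgroup $H$. Write $H$ as the intersection of a small family
of definable sets $Y_i$. For each $i$,
\[
\int\big(1-\mu(xb\in Y_i)\big)\,d\nu(b)=1-\eta(Y_i)=0 .
\]
By (P2) there is $b\in G$ at which all these integrands vanish, so that $\mu b$
concentrates on $H$. Since $\mu b=\eta*(\mu b)$, it is also left $H$-invariant.
By uniqueness $\mu b=\eta$, and we take $g=b^{-1}$.
\end{proof}

\section{Conclusions}

\paragraph{Summary.}
We have classified the idempotent generically stable measures on groups in NIP
theories (Theorem~\ref{thm:main}). Generic stability makes all interleavings of
two walks look alike (Theorem~\ref{thm:interleaving}). Each interleaving has a
witness of bounded size, and NIP then forces the two possible orders at a single
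stage to agree (Theorem~\ref{thm:swap}).

\paragraph{Perspectives.}
The question of \cite{CGK} also makes sense for fim measures in an arbitrary
theory, and we do not settle that version. Section~\ref{sec:walks} uses NIP only
through Fact~\ref{fact}, and the one further use is the bound on the VC-dimension
in Theorem~\ref{thm:swap}. We do not know whether that bound can be avoided.

In another direction, the proofs of Theorems~\ref{thm:interleaving}
and~\ref{thm:swap} use the element $u$ but never its inverse, so both theorems
hold for definable semigroups. They may be a starting point for a definable
version of Pym's description of idempotent measures on semigroups \cite{Pym}.

\appendix
\section{Proofs for Section~\ref{sec:actions}}\label{app}

\subsection{From idempotent measure to subgroup}

Let $\mu$ be an idempotent measure on $G$ which is generically stable over $M$,
and put $H=\Stab(\mu)$. For each parameter-free formula $\varphi(x,y)$ define
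\[
D_\varphi(b)=\sup_c\big|\mu(\varphi(xb,c))-\mu(\varphi(x,c))\big| .
\]
These are predicates over $M$, and $H$ is their common zero set in $G$. So $H$ is
type-definable over $M$.

Suppose that $(a_1,\dots,a_n,b)$ has law $\mu^{(n+1)}$. By
Corollary~\ref{cor:transitive}, equation \eqref{eq:nat} and the symmetry of
$\mu^{(n+1)}$, replacing one coordinate $a_i$ by $a_ib$ preserves this law. Doing
so for each $i$ in turn, we find that $(a_1b,\dots,a_nb)$ has law $\mu^{(n)}$.

Let $\psi(x;z,y)$ be the formula $\varphi(xz,y)$. Comparing both terms in
$D_\varphi(b)$ with the average $\frac1n\sum_i[\varphi(a_ib,c)]$ gives, for all
$a_1,\dots,a_n$ and $b$,
\[
D_\varphi(b)\le\err^\mu_{\psi,n}(a_1,\dots,a_n)
+\err^\mu_{\varphi,n}(a_1b,\dots,a_nb).
\]
Integrating against $\mu^{(n+1)}$, we obtain
\[
\int D_\varphi\,d\mu\le
\int\err^\mu_{\psi,n}\,d\mu^{(n)}+\int\err^\mu_{\varphi,n}\,d\mu^{(n)} .
\]
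By Fact~\ref{fact}(3) the left-hand side is zero, so $\mu$ concentrates on $H$ by
(P2).

Finally, $\mu^{-1}=\mu$ by Corollary~\ref{cor:transitive}, so
$(g\mu)^{-1}=\mu g^{-1}$ for every $g\in G$. Thus $g\mu=\mu$ if and only if
$g\in H$. We have proved the following.

\begin{proposition}\label{prop:to-group}
If $\mu$ is an idempotent measure on $G$, generically stable over $M$, then
$\Stab(\mu)$ is type-definable over $M$, it equals
$\{g\in G\mid g\mu=\mu\}$, and $\mu$ is a Haar measure on it.
\end{proposition}

\subsection{From subgroup to idempotent measure}

Let $\mu$ be a Haar measure on a type-definable subgroup $H$, and let $X$ be a
definable set. By Fact~\ref{fact}(2),
\[
(\mu*\mu)(X)=\int(a\mu)(X)\,d\mu(a).
\]
The integrand equals $\mu(X)$ on $H$, so $\mu$ is idempotent by (P1).

By Proposition~\ref{prop:to-group}, $\Stab(\mu)$ is also the left stabilizer of
$\mu$, and so contains $H$. Conversely, if $\mu g=\mu$ then $\mu$ concentrates on
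both $H$ and $Hg$. By saturation these sets meet, so $g\in H$. Hence
$H=\Stab(\mu)$.

Now let $\nu$ be any left $H$-invariant Keisler measure on $H$. Let
$\varphi(x,y)$ be the formula $xy\in X$, and let $\varepsilon>0$. Since
$\mu^{(n)}$ concentrates on $H^n$, Fact~\ref{fact}(3) and (P1) provide some $n$
and $a_1,\dots,a_n\in H$ with
$\err^\mu_{\varphi,n}(a_1,\dots,a_n)<\varepsilon$. For $h\in H$ we have
$\mu(\varphi(x,h))=(\mu h)(X)=\mu(X)$, and therefore
\[
\Big|\frac1n\sum_{i=1}^n[a_ih\in X]-\mu(X)\Big|<\varepsilon .
\]
Integrate over $h$ with respect to $\nu$. Each term $[a_ih\in X]$ has integral
$(a_i\nu)(X)=\nu(X)$, so $|\nu(X)-\mu(X)|\le\varepsilon$. As $X$ and
$\varepsilon$ were arbitrary, $\nu=\mu$. If $\nu$ is right-invariant instead,
then $\nu^{-1}$ is left-invariant, and $\nu=\mu^{-1}=\mu$. This establishes the
following.

\begin{proposition}\label{prop:to-measure}
A Haar measure $\mu$ on a type-definable subgroup $H$ is idempotent and has
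stabilizer $H$. It is the only left-invariant, and the only right-invariant,
Keisler measure on $H$.
\end{proposition}

\subsection{The correspondence theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (1) implies (2) by Corollary~\ref{cor:transitive}, and (2) implies (1)
by taking first marginals. Condition (1) implies (3) by
Proposition~\ref{prop:to-group}, and (3) implies (1) by
Proposition~\ref{prop:to-measure}. The two propositions also give the stated
properties of $H$.

By Proposition~\ref{prop:to-group}, the map $\mu\mapsto\Stab(\mu)$ takes values
in the type-definable subgroups which admit a Haar measure. By
Proposition~\ref{prop:to-measure}, sending such a subgroup to its unique Haar
measure is an inverse map.
\end{proof}

\end{document}
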